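\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\T}{\mathsf{T}}

\begin{document}
\title{Optimal classical codes for binary symmetric quantum broadcast channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the capacity region of every degraded classical-quantum
broadcast channel with a binary input and symmetric qubit outputs, for any
number of receivers and with or without an input constraint. The class
contains all binary-input channels with a pure state at each receiver, such
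as binary phase-shift keying and on-off keying over a lossy optical network.
For these channels the superposition coding inner bound of Savov and Wilde is
the capacity region, although the known outer bound with a quantum auxiliary
system can be strictly larger. The converse rests on our second result, an
extension of Mrs.~Gerber's lemma to non-commuting outputs. We prove it by
showing that a family of quantum Fisher informations is monotone under loss
and under dephasing.
\end{abstract}

\section{Introduction}

When is superposition coding the best that a sender can do for several
quantum receivers? Classically, it is optimal for every degraded broadcast
channel \cite{C72,B73,G74}. The first case to be settled was the binary
symmetric broadcast channel, through the entropy inequality of Wyner and Ziv
known as Mrs.~Gerber's lemma \cite{WZ73}. In this paper we settle the
counterpart of that case in which the outputs are qubits.

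Yard \textit{et al.}~\cite{YHD11} and Savov and Wilde \cite{SW15} established
the superposition coding inner bound for classical-quantum channels, and
\cite{SW15} also gives a Marton inner bound. Later work treats one-shot
coding, common messages and three receivers \cite{RSW14,Sen18,SHH24}. Such
bounds need not be tight: Marton's bound fails already for classical channels
\cite{HLL26}, and the recent general formula for classical channels uses
auxiliary alphabets of unbounded size \cite{SS26}. Converses are harder for
quantum outputs even under degradedness, because the standard argument places
earlier outputs in the auxiliary variable. This yields an outer bound with a
quantum auxiliary system of unrestricted dimension \cite{YHD11,CDR19}.

Matching converses are known when the weaker receiver's states commute
\cite{YHD11} and for Hadamard broadcast channels, where degradation passes
through a measurement \cite{WDW17}. For the pure-loss bosonic channel with
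unrestricted modulation, the region conjectured in \cite{GSE07} follows from
the proof of the entropy photon-number inequality in \cite{OAI26}. That region
is attained by Gaussian modulation and is not tight for a binary
constellation. Closest to our entropy inequality is the work of Beigi and
Mehrabi \cite{BM26}. They prove a Mrs.~Gerber's lemma for arbitrary input
states of the qubit depolarizing channel and of a family of compositions of
Pauli pinchings. Their results overlap with our Theorem~\ref{thm:mgl} for such
degrading maps, and in particular imply its depolarizing case. Those maps are
unital, whereas loss is not, and \cite{BM26} leaves amplitude damping as a
conjecture. To our knowledge, the capacity region has been open even for two
receivers who each obtain one of two nonorthogonal pure states.

In Section~\ref{sec:cap} we give the capacity region of all degraded
binary-input symmetric qubit broadcast channels (Theorem~\ref{thm:cap}). On
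this class it turns the inner bound of \cite[Theorem~1]{SW15} into an
equality, and it covers any number of receivers. We also show that the
quantum-auxiliary outer bound cannot give this result. In
Section~\ref{sec:mgl} we prove the entropy inequality behind the converse
(Theorem~\ref{thm:mgl}). It concerns a different question from the
information-combining conjecture of the same name \cite{HR18}.
Section~\ref{sec:conc} lists what remains open.

\section{Preliminaries}

\subsubsection{Notation}
Logarithms are natural, $H$ is the von Neumann entropy, and $h$ is the binary
entropy. We write $\sigma_1,\sigma_3$ for the real Pauli matrices and
$J=\sigma_3\sigma_1$, which is real and antisymmetric. A subscript $i$ or $l$
on $J$, or on the matrix $L$ introduced below, names the qubit on which it
acts. A qubit state with determinant $z/4$ has entropy
\[
F(z)=h\Big(\frac{1+\sqrt{1-z}}{2}\Big),\qquad 0\le z\le1 .
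\]
This function is continuous and strictly increasing, and for $0<z\le 1$,
\begin{equation}\label{eq:Fprime}
F'(z)=\frac{\artanh\sqrt{1-z}}{2\sqrt{1-z}}
=\int_0^\infty\frac{d\gamma}{4(z+\gamma)\sqrt{1+\gamma}} .
\end{equation}
The integral is evaluated by substituting $w=\sqrt{1+\gamma}$.

\subsubsection{Definitions and useful lemmas}
A \emph{symmetric qubit channel} maps $x\in\{+1,-1\}$ to one of two distinct
states that have the same spectrum and lie in a common two-dimensional
subspace. In a suitable basis it is
\begin{equation}\label{eq:channel}
\cN_{\xi,s}:\ x\mapsto\rho_x=\tfrac12\big(I+x\xi\sigma_1+c\,\sigma_3\big),
\qquad c=\sqrt{1-s},\quad 0<\xi\le\sqrt s\le1 .
\end{equation}
An input with mean $a$ produces output entropy $F(s-\xi^2a^2)$. The outputs
commute only if $s=1$, and they are pure if $\xi^2=s$. In general,
\begin{equation}\label{eq:pure}
\rho_x=\frac{1+b}2\,\psi_x\psi_x^\T+\frac{1-b}2\,\psi_{-x}\psi_{-x}^\T,
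\qquad b=\frac{\xi}{\sqrt s},\qquad
\psi_x=\begin{pmatrix}\sqrt{(1+c)/2}\\ x\sqrt{(1-c)/2}\end{pmatrix}.
\end{equation}
Thus $\cN_{\xi,s}$ is a binary symmetric channel followed by a pure-state
channel with overlap $\psi_+^\T\psi_-=c$.

The next lemma is a special case of the Alberti--Uhlmann criterion
\cite{AU80}. A direct proof is in Appendix~\ref{app:order}.

\begin{lemma}\label{lem:order}
Some quantum channel maps the outputs of $\cN_{\xi_1,s_1}$ to the
corresponding outputs of $\cN_{\xi_2,s_2}$ if and only if
\begin{equation}\label{eq:order}
\xi_2\le\xi_1\qquad\text{and}\qquad \xi_2^2/s_2\le\xi_1^2/s_1 .
\end{equation}
\end{lemma}

For achievability we use two standard inequalities \cite{W99,HN03}.

\begin{lemma}\label{lem:tools}
Let $0\le\Lambda\le I$. If $\rho$ is a state with
$\Tr\Lambda\rho\ge1-\varepsilon$, then
$\|\sqrt\Lambda\rho\sqrt\Lambda-\rho\|_1\le2\sqrt\varepsilon$. If $T\ge0$,
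then $I-(\Lambda+T)^{-1/2}\Lambda(\Lambda+T)^{-1/2}\le2(I-\Lambda)+4T$.
\end{lemma}

\subsubsection{Information processing task}
The broadcast channel is $x\mapsto\rho_x^{B_1\cdots B_K}$. Its marginal on
$B_k$ is $\cN_{\xi_k,s_k}$, and each marginal is a degraded version of the
preceding one. The joint output state is otherwise arbitrary and may be
entangled.

\begin{definition}
A code of length $n$ assigns a codeword $x^n(m_1,\dots,m_K)$ to each tuple of
messages and gives Receiver~$k$ a POVM on $B_k^n$ for estimating $m_k$. It
obeys the input constraint $\bar a\in[0,1)$ if every codeword satisfies
$\sum_ix_i\ge n\bar a$.
\end{definition}

The messages $M_1,\dots,M_K$ are independent and uniform, and $M_k$ takes
$\lceil e^{nR_k}\rceil$ values. The capacity region is the closure of the set
of rate tuples for which the average probability that some receiver errs can
be made to vanish as $n\to\infty$.

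\section{The capacity region}\label{sec:cap}

Write $F_k(a)=F(s_k-\xi_k^2a^2)$. This function is strictly decreasing on
$[0,1]$.

\begin{theorem}[Capacity region]\label{thm:cap}
The capacity region under the input constraint $\bar a$ consists of the
nonnegative tuples $(R_1,\dots,R_K)$ such that
\begin{equation}\label{eq:region}
R_k\le F_k(a_k)-F_k(a_{k-1}),\qquad k=1,\dots,K,
\end{equation}
for some $1=a_0\ge a_1\ge\dots\ge a_K=\bar a$. Without an input constraint,
the capacity region is the one with $\bar a=0$.
\end{theorem}

\begin{IEEEproof}
The direct part is the usual layered code \cite{B73,YHD11,SW15}, which we
include to cover $K$ receivers and the constraint. The converse follows the
pattern of \cite{WZ73,B74}, with Theorem~\ref{thm:mgl} as the new ingredient.

\textbf{Codebook generation.} By continuity, we may replace each $a_k$ by
$a_k+\eta(1-a_k)$ for a small $\eta>0$, so that $a_K>\bar a$. We may also take
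the inequalities \eqref{eq:region} to be strict, omitting messages of rate
zero. Let $U_K=+1$, and obtain $U_{k-1}$ from $U_k$ through the binary
symmetric channel with $\EE[U_{k-1}|U_k]=(a_k/a_{k-1})U_k$. Put $X=U_0$. Then
$\EE[X|U_k]=a_kU_k$, and the right side of \eqref{eq:region} equals
$I(U_{k-1};B_k|U_k)$. Start from the all-$(+1)$ word $u_K^n$. For each
$(m_k,\dots,m_K)$, generate $u_{k-1}^n(m_k,\dots,m_K)$ by passing
$u_k^n(m_{k+1},\dots,m_K)$ through this binary symmetric channel, with
independent noise each time. The codewords are the words $u_0^n$.

\textbf{POVM construction.} Fix a receiver $j$. Let $\omega_{u_k^n}$ be the
average state of $B_j^n$ given $U_k^n=u_k^n$, and let $\Pi_{u_k^n}$ be its
weak conditionally typical projector \cite{Wilde}. For any
$\varepsilon,\delta>0$ and large $n$,
\begin{gather*}
\EE\Tr\Pi_{U_k^n}\omega_{U_k^n}\ge1-\varepsilon,\qquad
\Tr\Pi_{u_k^n}\le e^{n[H(B_j|U_k)+\delta]},\\
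\Pi_{u_k^n}\omega_{u_k^n}\Pi_{u_k^n}\le e^{-n[H(B_j|U_k)-\delta]}I .
\end{gather*}
Receiver $j$ decodes $m_K,m_{K-1},\dots,m_j$ in turn. To find $m_k$, it uses
the square-root measurement built from the operators
$\Pi_{u_k^n}\Pi_{u_{k-1}^n(m_k,\dots,m_K)}\Pi_{u_k^n}$, with its earlier
estimates substituted for $m_{k+1},\dots,m_K$. Each POVM element $\Lambda$ is
implemented by the Kraus operator $\sqrt\Lambda$.

\textbf{Error analysis.} First apply the measurement for $m_k$ to the
undisturbed output, with the correct earlier estimates. This measurement does
not depend on the layers below $k-1$, so we can average those layers and
replace the output by $\omega_{u_{k-1}^n}$. Given $u_k^n$, a competing word is
independent of the transmitted one, and $\omega_{u_{k-1}^n}$ averages to
$\omega_{u_k^n}$. Lemma~\ref{lem:tools} and the three properties above bound
the expected error by
\[
2(\varepsilon+2\sqrt\varepsilon)
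+4\lceil e^{nR_k}\rceil e^{-n[I(U_{k-1};B_j|U_k)-2\delta]} .
\]
For $j\le k$, degradedness gives $I(U_{k-1};B_j|U_k)\ge I(U_{k-1};B_k|U_k)$,
so this bound can be made arbitrarily small. If the separate measurements have
errors $\varepsilon_k$ on a given output state, then applying them in sequence
has error at most $\sum_k2\sqrt{\varepsilon_k}$, by Lemma~\ref{lem:tools} and
the triangle inequality. We average over the code and take a union bound over
the receivers. Since $\EE X=a_K>\bar a$, the expected fraction of codewords
that violate the constraint vanishes. Replacing them by the all-$(+1)$ word
adds at most this fraction to the error. Hence a good code exists.

\textbf{Converse.} Take a sequence of codes with vanishing error, and write
$M_{>k}=(M_{k+1},\dots,M_K)$. By concavity and subadditivity of entropy,
$H(B_k^n|M_{>k})/n$ lies between $F_k(1)$ and $F_k(0)$. We can therefore
define $a_k\in[0,1]$ by
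\[
H(B_k^n|M_{>k})=nF_k(a_k),\qquad k=1,\dots,K,
\]
and put $a_0=1$. We claim that
\begin{equation}\label{eq:chain}
H(B_k^n|M_{>k-1})\ge nF_k(a_{k-1}).
\end{equation}
For $k=1$ this holds with equality, because the messages determine the
codeword. For $k\ge2$ it is Theorem~\ref{thm:mgl}, applied to Receivers $k-1$
and $k$ with $W=M_{>k-1}$. Conditioning on $M_k$ cannot increase entropy, so
\eqref{eq:chain} also gives $a_k\le a_{k-1}$. Fano's inequality, the Holevo
bound and the independence of the messages now yield
\begin{equation}\label{eq:fano}
nR_k\le I(M_k;B_k^n|M_{>k})+o(n)\le n\big[F_k(a_k)-F_k(a_{k-1})\big]+o(n).
\end{equation}
Under the constraint, the average input mean is at least $\bar a$.
Subadditivity and concavity then give $H(B_K^n)\le nF_K(\bar a)$, so
$a_K\ge\bar a$. Without the constraint, $a_K\ge0$. Lowering $a_K$ to $\bar a$
only relaxes \eqref{eq:fano}. Passing to a subsequence along which all the
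$a_k$ converge proves \eqref{eq:region}.
\end{IEEEproof}

\begin{remark}
Suppose that a passive optical network has transmissivities
$\eta_1\ge\dots\ge\eta_K>0$ and vacuum at its other inputs.
Theorem~\ref{thm:cap} gives its capacity region for each of these alphabets.
\begin{enumerate}
\item Binary phase-shift keying with coherent states $|\pm\sqrt E\rangle$.
Here $\xi_k^2=s_k=1-e^{-4\eta_kE}$. For two receivers the region is the union
over $t\in[0,1]$ of
\[
R_1\le F(ts_1),\qquad R_2\le F(s_2)-F(ts_2).
\]
\item On-off keying with pulse energy $E$ and duty cycle at most
$(1-\bar a)/2$. Here $\xi_k^2=s_k=1-e^{-\eta_kE}$.
\item The states $\sqrt{1-E}\,|0\rangle\pm\sqrt E\,|1\rangle$ with $0<E<1$, on
which the network acts as amplitude damping. The outputs are mixed for
$\eta_k<1$, with $\xi_k^2=4\eta_kE(1-E)$ and $s_k=4\eta_kE(1-\eta_kE)$.
\end{enumerate}
The case $s_1=\dots=s_K=1$ is the classical binary symmetric broadcast
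channel.
\end{remark}

The outer bound of \cite[Theorem~2]{YHD11}, in the form stated in
\cite{CDR19}, is the closure of the union of the rectangles
\begin{equation}\label{eq:outer}
R_1\le I(X;B_1|U),\qquad R_2\le I(U;B_2),
\end{equation}
over states
$\sum_xp(x)|x\rangle\langle x|\otimes\tau_x^U\otimes\rho_x^{B_1B_2}$ with $U$
a quantum system. Theorem~\ref{thm:cap} improves on it strictly.

\begin{proposition}
For two receivers with pure outputs, $0<s_2<s_1\le1$ and no input constraint,
the region \eqref{eq:outer} is strictly larger than the capacity region.
\end{proposition}

\begin{IEEEproof}
Take $X$ uniform, and let $\tau_\pm$ be pure with squared overlap $1-\delta$.
Then $H(U)=F(\delta)$ and $H(UB_k)=F(\delta+(1-\delta)s_k)=F(s_k)+O(\delta)$.
The corner of \eqref{eq:outer} is thus
\[
R_1=F(s_1)-F(\delta)+O(\delta),\qquad R_2=F(\delta)+O(\delta),
\]
and $F(\delta)/\delta\to\infty$ as $\delta\to0$. Suppose that this point
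satisfied \eqref{eq:region} for all small $\delta$. The bound on $R_1$ would
force $a_1\to0$ and $s_1F'(s_1)a_1^2\le(1+o(1))F(\delta)$. The bound on $R_2$
would force $s_2F'(s_2)a_1^2\ge(1-o(1))F(\delta)$. These contradict each
other, because $zF'(z)$ is strictly increasing by \eqref{eq:Fprime}.
\end{IEEEproof}

\section{Mrs.~Gerber's lemma for qubit outputs}\label{sec:mgl}

We now show that, among all inputs with a given entropy at the stronger
receiver, independent and identically distributed bits give the least entropy
at the weaker one.

\begin{theorem}[Mrs.~Gerber's lemma for symmetric qubit channels]
\label{thm:mgl}
Let $W$ be a finite classical random variable, and let $X^n\in\{+1,-1\}^n$
have any joint distribution with $W$. Let $B_k^n$ be the output of
$\cN_{\xi_k,s_k}^{\otimes n}$ on input $X^n$ for $k=1,2$, and assume
\eqref{eq:order}. Then, for $a\in[0,1]$,
\[
H(B_1^n|W)=nF(s_1-\xi_1^2a^2)\quad\Longrightarrow\quad
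H(B_2^n|W)\ge nF(s_2-\xi_2^2a^2).
\]
Equality holds for constant $W$ and i.i.d.\ inputs with mean $a$.
\end{theorem}

The proof does not use the chain rule for entropy. We write the entropy as an
integral of Fisher informations, one for each qubit, and study how they change
under loss and dephasing. The quadratic forms below are standard building
blocks of monotone metrics \cite{P96,LR99}. Differentiating them along a
semigroup is in the spirit of \cite{BE85,Cos85,CM17}, and
\eqref{eq:poincare} is an inequality of Efron--Stein type \cite{ES81}. The
decisive point is that a real antisymmetric matrix has zero expectation in
every real vector, so that \eqref{eq:poincare} holds for every input
distribution.

\medskip
\textbf{A Fisher information for each qubit.} All matrices in this section are
real. Let $\rho$ be a positive definite state of $n$ qubits. Choose a real
orthonormal eigenbasis, with eigenvalues $p_\mu$, and take matrix elements in
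this basis. For a qubit $i$, define
\[
\pi_i(\mu,\nu)=(J_i)_{\mu\nu}^2\,\frac{p_\mu+p_\nu}2,\qquad
r=\frac{p_\mu-p_\nu}{p_\mu+p_\nu},\qquad Z=1-r^2 .
\]
Since $J^\T J=I$, $\pi_i$ is a probability distribution. It is invariant under
the exchange of $\mu$ and $\nu$, which sends $r$ to $-r$. Put
\[
G_i(\rho,\gamma)=\EE_{\pi_i}\frac1{Z+\gamma},\qquad\gamma>0 .
\]
For i.i.d.\ inputs with mean $a$, the variable $Z$ is the constant
$s-\xi^2a^2$.

We need a variational formula for $G_i$. Let $\beta=(1+\gamma)^{-1/2}$ and
$u=(1-\beta)/2$, and define
\begin{gather}
g=\tfrac12\{\rho,J_i\},\qquad
Q_\rho(Y)=(1-u)\Tr\rho Y^\T Y+u\Tr\rho YY^\T,\notag\\
\Phi=\max_Y\big[2\Tr g^\T Y-Q_\rho(Y)\big].\label{eq:var}
\end{gather}
The unique maximizer satisfies
\begin{equation}\label{eq:Y}
u\rho Y+(1-u)Y\rho=g,\qquad\text{that is,}\qquad
Y_{\mu\nu}=\frac{(J_i)_{\mu\nu}}{1-\beta r}.
\end{equation}
Using the symmetry of $r$ and the identity $1-\beta^2r^2=\beta^2(Z+\gamma)$,
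we get
\begin{equation}\label{eq:PhiG}
\Phi=\Tr g^\T Y=\EE_{\pi_i}\frac1{1-\beta^2r^2}
=\frac{G_i(\rho,\gamma)}{\beta^2}.
\end{equation}

Fix a distribution of $X^n$, and let $\rho(\xi,s)$ be the average output of
$\cN_{\xi,s}^{\otimes n}$. It is positive definite when $\xi^2<s$. Writing
qubit $i$ last, \eqref{eq:channel} shows that
\begin{equation}\label{eq:block}
\rho=\tfrac12\big[S_0\otimes(I+c\,\sigma_3)+S_1\otimes\sigma_1\big],
\qquad g=\tfrac12\,S_0\otimes J,
\end{equation}
where $S_0=\Tr_i\rho$ and $S_1$ is symmetric. The formula for $g$ holds
because $J$ anticommutes with $\sigma_1$ and $\sigma_3$.

\begin{lemma}[Loss]\label{lem:loss}
Fix $b\in(0,1)$ and let $\rho_s=\rho(b\sqrt s,s)$ for $0<s<1$. Then
\begin{equation}\label{eq:dH}
s\,\frac{d}{ds}H(\rho_s)=\sum_{i=1}^n\EE_{\pi_i}\big[ZF'(Z)\big].
\end{equation}
Moreover, $s\,G_i(\rho_s,s\kappa)$ is nondecreasing in $s$ for every $i$ and
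every $\kappa>0$.
\end{lemma}

\begin{IEEEproof}
\textbf{The flow.} By \eqref{eq:pure}, $\rho=\rho_s=\EE\,\psi\psi^\T$, where
$\psi=\psi_{x_1}\otimes\dots\otimes\psi_{x_n}$ and the law of $x^n$ does not
depend on $s$. Let a dot denote $4c^2\,d/ds$, and put
$L=(\sigma_1+cJ)/\sqrt s$. Direct calculation with $2\times2$ matrices gives
\begin{gather}
L\psi_x=x\psi_x,\qquad \dot\psi_x=\tfrac12(L^\T L-I)\psi_x,\qquad
L-L^\T=\frac{2c}{\sqrt s}J,\label{eq:L1}\\
LJL^\T=-J,\qquad \tfrac12\{L^\T L,J\}=\Big(\frac2s-1\Big)J,\label{eq:L2}\\
(L-xI)^\T(L-xI)=\frac4s\,(I-\psi_x\psi_x^\T).\label{eq:L3}
\end{gather}
Define $\cD_l(A)=L_lAL_l^\T-\frac12\{L_l^\T L_l,A\}$ and $\cD=\sum_l\cD_l$.
By \eqref{eq:L1},
\[
\dot\rho=-\cD(\rho),\qquad \dot S_0=-\sum_{l\ne i}\cD_l(S_0).
\]
By \eqref{eq:block} and \eqref{eq:L2}, $\cD_i(g)=-(2/s)g$. Therefore
\begin{equation}\label{eq:gdot}
\dot g=-\cD(g)-\frac2s\,g .
\end{equation}

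\textbf{Derivative of the entropy.} We have
$\dot H=\sum_i\Tr\cD_i(\rho)\ln\rho$, and the $i$th term equals
$\sum_{\mu,\nu}(L_i)_{\mu\nu}^2\,p_\nu\ln(p_\mu/p_\nu)$. The matrix
$d=L_i\rho=\EE\,x_i\psi\psi^\T$ is symmetric, and
$(L_i)_{\mu\nu}=d_{\mu\nu}/p_\nu$. The last identity in \eqref{eq:L1} thus
reads
\[
\frac{2c}{\sqrt s}(J_i)_{\mu\nu}=d_{\mu\nu}\,\frac{p_\mu-p_\nu}{p_\mu p_\nu}.
\]
In particular, $(J_i)_{\mu\nu}=0$ if $p_\mu=p_\nu$. Symmetrizing in $\mu$ and
$\nu$, the $i$th term becomes
\[
\frac12\sum_{\mu,\nu}d_{\mu\nu}^2\frac{p_\mu-p_\nu}{p_\mu p_\nu}
\ln\frac{p_\mu}{p_\nu}
=\frac{2c^2}{s}\sum_{p_\mu\ne p_\nu}(J_i)_{\mu\nu}^2
\frac{p_\mu p_\nu}{p_\mu-p_\nu}\ln\frac{p_\mu}{p_\nu}
=\frac{4c^2}s\,\EE_{\pi_i}\big[ZF'(Z)\big].
\]
The last step uses \eqref{eq:Fprime} and
$\artanh r=\frac12\ln(p_\mu/p_\nu)$. This proves \eqref{eq:dH}.

\textbf{Derivative of the Fisher information.} Fix $i$ and $\gamma$, and let
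$Y$ be the maximizer \eqref{eq:Y}. Write
$\|A\|_\rho^2=\Tr\rho A^\T A=\EE\|A\psi\|^2$ and
\[
\cE(A)=\sum_l\big\|[L_l,A]\big\|_\rho^2 .
\]
Expanding both sides shows that the adjoint $\cD^*$ satisfies
\[
\cD^*(A^\T A)=\cD^*(A)^\T A+A^\T\cD^*(A)+\sum_l[L_l,A]^\T[L_l,A].
\]
Apply this to $A=Y$ and $A=Y^\T$, and use \eqref{eq:Y}, to obtain
\[
Q_{\cD(\rho)}(Y)=2\Tr g^\T\cD^*(Y)+(1-u)\cE(Y)+u\,\cE(Y^\T).
\]
Since $Y$ is a stationary point in \eqref{eq:var}, we have
$\dot\Phi=2\Tr\dot g^\T Y-Q_{\dot\rho}(Y)$. With \eqref{eq:gdot}, this gives
\begin{equation}\label{eq:bochner}
\dot\Phi=(1-u)\cE(Y)+u\,\cE(Y^\T)-\frac4s\,\Phi .
\end{equation}

We now replace the commutator at qubit $i$ by an anticommutator. Define
\[
\cE'(A)=\big\|\{L_i,A\}\big\|_\rho^2+\sum_{l\ne i}\big\|[L_l,A]\big\|_\rho^2,
\]
so that $\cE(A)=\cE'(A)-4\Tr\rho A^\T L_i^\T AL_i$. By transposing the second
trace below, and then using \eqref{eq:Y} and \eqref{eq:L2},
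\begin{align*}
(1-u)\Tr\rho Y^\T L_i^\T YL_i+u\Tr\rho YL_i^\T Y^\T L_i
&=\Tr\big[(1-u)Y\rho+u\rho Y\big]^\T L_i^\T YL_i\\
&=\Tr(L_igL_i^\T)^\T Y=-\Phi .
\end{align*}
Hence \eqref{eq:bochner} becomes
\begin{equation}\label{eq:twisted}
\dot\Phi=(1-u)\cE'(Y)+u\,\cE'(Y^\T)-\frac{4c^2}s\Phi
\ \ge\ u(1-u)\,\cE'(Y-Y^\T)-\frac{4c^2}s\Phi .
\end{equation}
The term dropped in the inequality is $\cE'((1-u)Y+uY^\T)\ge0$.

\textbf{A bound for antisymmetric matrices.} We claim that
\begin{equation}\label{eq:poincare}
\cE'(C)\ge\frac{4c^2}s\,\|C\|_\rho^2\qquad\text{whenever }C^\T=-C .
\end{equation}
Fix $x^n$ and put $\phi=C\psi$. Antisymmetry makes $\phi$ orthogonal to
$\psi$. We have $[L_l,C]\psi=(L_l-x_lI)\phi$ and
$\{L_i,C\}\psi=(L_i+x_iI)\phi$. Let $P_l$ project qubit $l$ onto
$\psi_{x_l}$, let $P=\prod_{l\ne i}P_l$, and let $\tilde P_i$ project qubit
$i$ onto $\psi_{-x_i}$. By \eqref{eq:L3}, the contribution of $x^n$ to
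$\cE'(C)$ is
\[
\frac4s\,\phi^\T\Big[(I-\tilde P_i)+\sum_{l\ne i}(I-P_l)\Big]\phi
\ \ge\ \frac4s\Big[\|(I-\tilde P_i)P\phi\|^2+\|(I-P)\phi\|^2\Big].
\]
The vector $P\phi$ is a product vector whose $i$th factor is orthogonal to
$\psi_{x_i}$. In two dimensions, a unit vector orthogonal to $\psi_{x_i}$ has
squared overlap $1-c^2$ with $\psi_{-x_i}$. So the first term in the last
bracket equals $c^2\|P\phi\|^2$, and the bracket is at least $c^2\|\phi\|^2$.
Averaging over $x^n$ proves \eqref{eq:poincare}.

\textbf{Monotonicity.} By \eqref{eq:Y}, the antisymmetric matrix $C=Y-Y^\T$
has entries $2(J_i)_{\mu\nu}/(1-\beta^2r^2)$. Thus
$\|C\|_\rho^2=4\,\EE_{\pi_i}(1-\beta^2r^2)^{-2}$. Since $4u(1-u)=1-\beta^2$,
\eqref{eq:twisted} and \eqref{eq:poincare} give
\[
s\,\partial_s\Phi\ge(1-\beta^2)\,\EE_{\pi_i}(1-\beta^2r^2)^{-2}-\Phi .
\]
Multiplying by $\beta^2$ and using \eqref{eq:PhiG}, we find
\[
s\,\partial_sG_i\ge\gamma\,\EE_{\pi_i}(Z+\gamma)^{-2}-G_i
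=-\gamma\,\partial_\gamma G_i-G_i .
\]
The derivative of $s\,G_i(\rho_s,s\kappa)$ is
$G_i+s\,\partial_sG_i+\gamma\,\partial_\gamma G_i$ at $\gamma=s\kappa$, and it
is therefore nonnegative.
\end{IEEEproof}

\begin{lemma}[Dephasing]\label{lem:deph}
If $0<\xi^2<s\le s'<1$, then for every $i$ and $\gamma>0$,
\[
\frac1{G_i(\rho(\xi,s'),\gamma)}\ge\frac1{G_i(\rho(\xi,s),\gamma)}+s'-s .
\]
\end{lemma}

\begin{IEEEproof}
We lower $c$ from $\sqrt{1-s}$ to $\sqrt{1-s'}$ one qubit at a time. On a
qubit $l\ne i$, this mixes $\rho$ with its conjugate by $\sigma_1$ on that
qubit. By \eqref{eq:var}, $\Phi$ is convex in $\rho$ and invariant under this
conjugation, so it does not increase.

It remains to lower $c$ on qubit $i$, with $S_0$ and $S_1$ in
\eqref{eq:block} held fixed. In the rest of the proof $\sigma_1$ acts on qubit
$i$. Write $\rho=\rho^++c\rho^-$, where
\[
\rho^+=\tfrac12(S_0\otimes I+S_1\otimes\sigma_1)>0,\qquad
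\rho^-=\tfrac12S_0\otimes\sigma_3 .
\]
Split $Y=Y_++Y_-$ with $\sigma_1Y_\pm\sigma_1=\pm Y_\pm$. Conjugation by
$\sigma_1$ fixes $\rho^+$ and changes the signs of $\rho^-$ and $g$. Hence
$\Tr g^\T Y=\Tr g^\T Y_-$ and
\[
Q_\rho(Y)=Q_{\rho^+}(Y_+)+Q_{\rho^+}(Y_-)+2c\,q(Y_+,Y_-),
\]
where $q(Y_+,Y_-)=\Tr Y_-^\T\big[u\rho^-Y_++(1-u)Y_+\rho^-\big]$.
Equation \eqref{eq:var} is equivalent to
$1/\Phi=\min\{Q_\rho(Y):\Tr g^\T Y=1\}$. Minimizing first over $Y_+$ gives
\[
\frac1\Phi=\min_{\Tr g^\T Y_-=1}\big[Q_{\rho^+}(Y_-)-c^2\,T(Y_-)\big],
\qquad
T(Y_-)=\max_{Y_+\ne0}\frac{q(Y_+,Y_-)^2}{Q_{\rho^+}(Y_+)} .
\]
Test the maximum with $Y_+=\sigma_1$. We have $Q_{\rho^+}(\sigma_1)=1$ and
$\rho^-\sigma_1=g=-\sigma_1\rho^-$, so $q(\sigma_1,Y_-)=2u-1=-\beta$. Thus
$T(Y_-)\ge\beta^2$ for every admissible $Y_-$, and $1/\Phi+\beta^2c^2$ is a
nonincreasing function of $c^2$. By \eqref{eq:PhiG}, the same holds for
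$1/G_i+c^2$, which proves the lemma.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:mgl}]
Replacing $(\xi_k,s_k)$ by $((1-\varepsilon)\xi_k,(1-\varepsilon)s_k)$
preserves \eqref{eq:order}. The two entropies, and hence $a$, depend
continuously on $\varepsilon$. We may therefore assume $\xi_k^2<s_k<1$. Put
\[
\alpha=\xi_2^2/\xi_1^2,\qquad \Delta=s_2/\alpha-s_1,\qquad
z=s_1-\xi_1^2a^2>0 .
\]
By \eqref{eq:order}, $0<\alpha\le1$ and $\Delta\ge0$. We are given
$H(B_1^n|W)=nF(z)$, and we must show $H(B_2^n|W)\ge nF(\alpha(z+\Delta))$.

\textbf{Integral representations.} Let $\rho_w(\xi,s)$ be the output state
given $W=w$. With $i$ uniform on $\{1,\dots,n\}$, define
\begin{align*}
\Gamma_1(\lambda,\kappa)&=\EE_{W,i}\ \lambda\,
G_i\big(\rho_W(\sqrt\lambda\,\xi_1,\lambda s_1),\lambda\kappa\big),
&&0<\lambda\le1,\\
\Gamma_2(\lambda,\kappa)&=\EE_{W,i}\ \lambda\,
G_i\big(\rho_W(\sqrt\lambda\,\xi_1,\lambda(s_1+\Delta)),\lambda\kappa\big),
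&&0<\lambda\le\alpha .
\end{align*}
These two paths end at the channels of Receivers 1 and 2. Along each path $b$
is constant, and the entropy tends to zero as $\lambda\to0$. Integrate
\eqref{eq:dH} along the paths, insert \eqref{eq:Fprime}, and substitute
$\gamma=\lambda\kappa$. With $\alpha_1=1$ and $\alpha_2=\alpha$, this gives
\begin{equation}\label{eq:rep}
\frac1nH(B_k^n|W)=\int_0^{\alpha_k}\!\!\int_0^\infty
\frac{1-\kappa\,\Gamma_k(\lambda,\kappa)}{4\sqrt{1+\lambda\kappa}}
\,d\kappa\,d\lambda .
\end{equation}
In the same way, whenever $y>0$ and $\alpha_ky\le1$,
\begin{equation}\label{eq:repF}
F(\alpha_ky)=\int_0^{\alpha_k}\!\!\int_0^\infty
\frac{1-\kappa/(y+\kappa)}{4\sqrt{1+\lambda\kappa}}\,d\kappa\,d\lambda .
\end{equation}
All the integrands are nonnegative. On $(0,1]\times(0,\infty)$, define a
finite measure and a function by
\begin{equation}\label{eq:measure}
d\Omega=\frac{\kappa\,d\lambda\,d\kappa}{4(z+\kappa)^2\sqrt{1+\lambda\kappa}},
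\qquad
\Psi(\lambda,\kappa)=(z+\kappa)^2
\Big[\frac1{z+\kappa}-\Gamma_1(\lambda,\kappa)\Big].
\end{equation}
Subtracting \eqref{eq:repF} with $y=z$ from \eqref{eq:rep} for $k=1$ shows
that $\Psi$ is $\Omega$-integrable and
\begin{equation}\label{eq:mean}
\int\Psi\,d\Omega=0 .
\end{equation}

\textbf{Monotonicity of $\Psi$.} By Lemma~\ref{lem:loss}, $\Psi$ is
nonincreasing in $\lambda$. For fixed $\lambda$, we have
$\Gamma_1=\EE(V+\kappa)^{-1}$, where the law of $V=Z/\lambda$ does not depend
on $\kappa$. Hence
\[
\Psi=\EE\,\frac{(V-z)(z+\kappa)}{V+\kappa},\qquad
\partial_\kappa\Psi=\EE\,\frac{(V-z)^2}{(V+\kappa)^2}\ge0 .
\]

\textbf{Comparison of the receivers.} Let $f(t)=t/(1+\Delta t)$, which is
concave for $t\ge0$. Lemma~\ref{lem:deph} and Jensen's inequality give
$\Gamma_2\le f(\Gamma_1)$ for $\lambda\le\alpha$. Bounding $f$ by its tangent
at $1/(z+\kappa)$, we get
\[
\frac1{z+\Delta+\kappa}-\Gamma_2\ \ge\
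\Big(\frac{z+\kappa}{z+\Delta+\kappa}\Big)^2
\Big[\frac1{z+\kappa}-\Gamma_1\Big].
\]
Subtracting \eqref{eq:repF} with $y=z+\Delta$ from \eqref{eq:rep} for $k=2$
now yields
\[
\frac1nH(B_2^n|W)-F(\alpha(z+\Delta))\ge\int\Psi\,\Theta\,d\Omega,\qquad
\Theta=\mathbf 1\{\lambda\le\alpha\}
\Big(\frac{z+\kappa}{z+\Delta+\kappa}\Big)^2 .
\]
The function $\Theta$ is bounded. Like $\Psi$, it is nonincreasing in
$\lambda$ and nondecreasing in $\kappa$. By Lemma~\ref{lem:fkg} in
Appendix~\ref{app:fkg} and \eqref{eq:mean}, the last integral is nonnegative.
The equality statement follows from additivity of entropy on product states.
\end{IEEEproof}

\section{Conclusion}\label{sec:conc}

We have shown that superposition coding with a cascade of binary symmetric
channels is optimal for all degraded binary-input symmetric qubit broadcast
channels. No other scheme, including Marton coding over blocks of any length,
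can enlarge the region on this class. The main step was the monotonicity of
the Fisher informations $G_i$ under loss.

The proof uses the two-state structure of the outputs in \eqref{eq:poincare}.
It does not apply to arbitrary quantum inputs, and so it does not settle the
amplitude damping conjecture of \cite{BM26}. It also leaves open binary-input
qubit channels whose two states have different spectra, larger optical
constellations, and pairs of symmetric qubit channels that are not ordered by
degradation. The first of these seems the natural next case. It appears to
require a version of $G_i$ that records the sign of the input bias as well as
its magnitude.

\appendices

\section{The degradation order}\label{app:order}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:order}]
The trace distance $\frac12\|\rho_+-\rho_-\|_1$ equals $\xi$. Since $\psi_+$
and $\psi_-$ are linearly independent, \eqref{eq:pure} shows that the least
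$t$ with $\rho_+\le t\rho_-$ is $(1+b)/(1-b)$, which is infinite if $b=1$.
Neither quantity can increase under a quantum channel, so \eqref{eq:order} is
necessary.

Conversely, let $\alpha=\xi_2^2/\xi_1^2$. If $\alpha<1$, put
$c=\sqrt{1-s_1}$ and $c'=\sqrt{1-\alpha s_1}>c$. Showing the overlap as an
argument, the map $\psi_x(c)\mapsto\psi_x(c')\otimes\psi_x(c/c')$ preserves
inner products and so defines an isometry. Discarding the second factor turns
$\cN_{\xi_1,s_1}$ into $\cN_{\xi_2,\alpha s_1}$. If $\alpha=1$, this step is
not needed. Since $s_2\ge\alpha s_1$, conjugating by $\sigma_1$ with a
suitable probability then gives $\cN_{\xi_2,s_2}$.
\end{IEEEproof}

\section{A correlation inequality}\label{app:fkg}

The following is a two-dimensional instance of the FKG inequality
\cite{FKG71}.

\begin{lemma}\label{lem:fkg}
Let $(\lambda,\kappa)$ be distributed according to the normalization of the
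measure $\Omega$ in \eqref{eq:measure}. Let $\Psi$ be integrable and bounded
in $\lambda$ for each $\kappa$, and let $\Theta$ be bounded. If both functions
are nonincreasing in $\lambda$ and nondecreasing in $\kappa$, then
$\EE[\Psi\Theta]\ge\EE[\Psi]\,\EE[\Theta]$.
\end{lemma}

\begin{IEEEproof}
Chebyshev's association inequality states that two functions of one real
random variable that are monotone in the same direction have nonnegative
covariance. Applied conditionally on $\kappa$, it gives
$\EE[\Psi\Theta|\kappa]\ge\EE[\Psi|\kappa]\,\EE[\Theta|\kappa]$. For
$\kappa'>\kappa$, the ratio of the conditional densities of $\lambda$ given
$\kappa'$ and given $\kappa$ is proportional to
$\sqrt{(1+\lambda\kappa)/(1+\lambda\kappa')}$, which decreases in $\lambda$.
Monotonicity in $\kappa$, followed by Chebyshev's inequality, thus gives
\[
\EE[\Psi(\lambda,\kappa')|\kappa']\ge\EE[\Psi(\lambda,\kappa)|\kappa']
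\ge\EE[\Psi(\lambda,\kappa)|\kappa].
\]
The same holds for $\Theta$. Both conditional means are therefore
nondecreasing in $\kappa$, and a final application of Chebyshev's inequality
completes the proof.
\end{IEEEproof}

\begin{thebibliography}{99}
\bibitem{C72} T.~M. Cover, ``Broadcast channels,'' \emph{IEEE Trans. Inf.
Theory}, vol.~18, no.~1, 1972.
\bibitem{B73} P.~P. Bergmans, ``Random coding theorem for broadcast channels
with degraded components,'' \emph{IEEE Trans. Inf. Theory}, vol.~19, no.~2,
1973.
\bibitem{G74} R.~G. Gallager, ``Capacity and coding for degraded broadcast
channels,'' \emph{Probl. Peredachi Inf.}, vol.~10, no.~3, 1974.
\bibitem{WZ73} A.~D. Wyner and J.~Ziv, ``A theorem on the entropy of certain
binary sequences and applications: Part I,'' and A.~D. Wyner, ``Part II,''
\emph{IEEE Trans. Inf. Theory}, vol.~19, no.~6, 1973.
\bibitem{YHD11} J.~Yard, P.~Hayden, and I.~Devetak, ``Quantum broadcast
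channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~10, 2011.
\bibitem{SW15} I.~Savov and M.~M. Wilde, ``Classical codes for quantum
broadcast channels,'' arXiv:1111.3645.
\bibitem{RSW14} J.~Radhakrishnan, P.~Sen, and N.~Warsi, ``One-shot Marton
inner bound for classical-quantum broadcast channel,'' arXiv:1410.3248.
\bibitem{Sen18} P.~Sen, ``Inner bounds via simultaneous decoding in quantum
network information theory,'' arXiv:1806.07276.
\bibitem{SHH24} F.~Salek, P.~Hayden, and M.~Hayashi, ``Three-receiver quantum
broadcast channels: Classical communication with quantum non-unique
decoding,'' arXiv:2406.09854.
\bibitem{HLL26} M.~Huang, Y.~Liu, and Y.~Liu, ``Sub-optimality of Marton's
inner bound for the two-receiver broadcast channel,'' arXiv:2608.19869.
\bibitem{SS26} F.~Salek and G.~Smith, ``A single-letter characterization of
the broadcast channel capacity region,'' arXiv:2612.20853.
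\bibitem{CDR19} H.-C. Cheng, N.~Datta, and C.~Rouz\'e, ``Strong converse for
classical-quantum degraded broadcast channels,'' arXiv:1905.00874.
\bibitem{WDW17} Q.~Wang, S.~Das, and M.~M. Wilde, ``Hadamard quantum broadcast
channels,'' arXiv:1611.07651.
\bibitem{GSE07} S.~Guha, J.~H. Shapiro, and B.~I. Erkmen, ``Classical capacity
of bosonic broadcast communication and a minimum output entropy conjecture,''
\emph{Phys. Rev. A}, vol.~76, 032303, 2007.
\bibitem{OAI26} OpenAI, ``The entropy photon-number inequality,'' preprint,
github.com/openai/math, September 2026.
\bibitem{BM26} S.~Beigi and H.~Mehrabi, ``From qubit tensorization to Gaussian
optimizers in bosonic systems,'' arXiv:2610.28902.
\bibitem{HR18} C.~Hirche and D.~Reeb, ``Bounds on information combining with
quantum side information,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~7,
2018.
\bibitem{AU80} P.~M. Alberti and A.~Uhlmann, ``A problem relating to positive
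linear maps on matrix algebras,'' \emph{Rep. Math. Phys.}, vol.~18, 1980.
\bibitem{W99} A.~Winter, ``Coding theorem and strong converse for quantum
channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~45, no.~7, 1999.
\bibitem{HN03} M.~Hayashi and H.~Nagaoka, ``General formulas for capacity of
classical-quantum channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, no.~7,
2003.
\bibitem{B74} P.~P. Bergmans, ``A simple converse for broadcast channels with
additive white Gaussian noise,'' \emph{IEEE Trans. Inf. Theory}, vol.~20,
no.~2, 1974.
\bibitem{Wilde} M.~M. Wilde, \emph{From Classical to Quantum Shannon Theory},
arXiv:1106.1445.
\bibitem{P96} D.~Petz, ``Monotone metrics on matrix spaces,'' \emph{Linear
Algebra Appl.}, vol.~244, 1996.
\bibitem{LR99} A.~Lesniewski and M.~B. Ruskai, ``Monotone Riemannian metrics
and relative entropy on noncommutative probability spaces,'' \emph{J. Math.
Phys.}, vol.~40, 1999.
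\bibitem{BE85} D.~Bakry and M.~\'Emery, ``Diffusions hypercontractives,'' in
\emph{S\'eminaire de Probabilit\'es XIX}, Springer, 1985.
\bibitem{Cos85} M.~H.~M. Costa, ``A new entropy power inequality,'' \emph{IEEE
Trans. Inf. Theory}, vol.~31, no.~6, 1985.
\bibitem{CM17} E.~A. Carlen and J.~Maas, ``Gradient flow and entropy
inequalities for quantum Markov semigroups with detailed balance,'' \emph{J.
Funct. Anal.}, vol.~273, 2017.
\bibitem{ES81} B.~Efron and C.~Stein, ``The jackknife estimate of variance,''
\emph{Ann. Statist.}, vol.~9, 1981.
\bibitem{FKG71} C.~M. Fortuin, P.~W. Kasteleyn, and J.~Ginibre, ``Correlation
inequalities on some partially ordered sets,'' \emph{Commun. Math. Phys.},
vol.~22, 1971.
\end{thebibliography}

\end{document}
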